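\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\agl}{\widehat{\mathfrak{gl}}}
\newcommand{\asll}{\widehat{\mathfrak{sl}}}
\newcommand{\UU}{\mathrm U}
\newcommand{\UNp}{\UU_q^{\prime}(\asll_N)}
\newcommand{\tor}{\ddot{\UU}}
\newcommand{\VL}{\widetilde V(\Lambda)}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Toroidal actions on highest weight modules]{Classification of the actions of the quantum toroidal algebra on irreducible highest weight modules of the quantum affine algebra of type $\gl_N$}
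\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The irreducible highest weight modules of $\UU_q(\agl_N)$, $N\geq3$, which extend to the quantum toroidal algebra with parameters $q,d$ are determined, together with all their extensions. The highest weight is arbitrary, $q$ is transcendental, and $qd^{\pm1}$ are not roots of unity. Besides the evaluation modules there are exactly two families, of levels $1$ and $-1$. The representations of Takemura and Uglov are shown to be irreducible, are identified with evaluation modules, and are decomposed under the vertical quantum affine algebra.
\end{abstract}

\maketitle

\section{Introduction}

Takemura and Uglov \cite{TU} constructed an action of the quantum toroidal algebra $\tor$ of type $\sll_N$, $N\geq 3$, on the irreducible $\UU_q(\agl_N)$-module
\begin{equation}\label{eq:V}
\VL=\C[B_{-1},B_{-2},\dots]\otimes V(\Lambda)
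\end{equation}
for every dominant integral weight $\Lambda$. The algebra $\tor$ depends on two parameters $q,d$ and contains two images of $\UNp$, called horizontal and vertical. In \cite{TU} the horizontal one acts on $V(\Lambda)$ in the standard way, and $d=q^{1+2L/N}$, where $L$ is the level of $\Lambda$. The irreducibility of this $\tor$-module and its vertical decomposition were left open.

Other actions on $\VL$ are known. Put
\[
x=qd^{-1},\qquad y=qd,\qquad t_i=q^{\Lambda(h_i)},\qquad C=t_0t_1\cdots t_{N-1}=q^L .
\]
For integrable modules of level one the parameter $d$ is free \cite{STU,VV}. For arbitrary $\Lambda$, Miki's evaluation homomorphism \cite{M2,FJM} gives an action when $x^NC^2=1$ or $y^NC^2=1$. Bases of such modules labeled by plane partitions or affine Gelfand--Tsetlin patterns appear in \cite{FJMM,Ts}. Bershtein, Mukhin, Rybnikov and Trufanov \cite{BMRT} recently obtained such bases for dominant weights which need not be integral, and identified the resulting modules with evaluation modules. Tsymbaliuk \cite{Ts} expected the Gelfand--Tsetlin action on an integrable module to agree with that of \cite{TU}.

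All these results give sufficient conditions for an action to exist. Our aim is a necessary and sufficient condition, for an arbitrary complex weight $\Lambda$, and a list of all the actions. Write $\Lambda\simeq\Lambda'$ if the two weights have the same numbers $t_i^2$. Let $\Lambda\not\simeq0$, and assume that $x$ and $y$ are not roots of unity. This assumption says precisely that the horizontal bosons of $\tor$ generate a Heisenberg algebra, so that $\tor$ has a horizontal $\UU_q'(\agl_N)$. The main result, Theorem \ref{t:main}, is as follows.

\smallskip
\noindent{\em The graded module $\VL$ admits an action of $\tor$ if and only if one of the following holds:
\begin{enumerate}
\item[(I)] $x^NC^2=1$;
\item[(II)] $y^NC^2=1$;
\item[(III)] $\Lambda\simeq\Lambda_i$ for some $i$;
\item[(IV)] $\Lambda\simeq-(1+s)\Lambda_i+s\Lambda_{i+1}$ for some $i$ and some $s\in\C$.
\end{enumerate}
Every such action is irreducible. Up to isomorphism and a shift of the spectral parameter it is unique, unless both {\em (I)} and {\em (II)} hold, in which case there are at most two.}
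\smallskip

In particular, the modules of \cite{TU} are irreducible evaluation modules, and the expectation of \cite{Ts} is correct (Corollary \ref{c:TU}). In Theorem \ref{t:vert} we show that their vertical components are labeled by semi-infinite skew Young diagrams and have skew Schur functions as characters, as predicted in \cite{TU}. This was known at level one \cite{Ta}, and for $\Lambda=L\Lambda_0$ in the Yangian limit \cite{U}. Character formulas of this shape are in \cite{KKN}.

The main part of the proof is the necessity of (I)--(IV). We realize the first weight spaces of an irreducible $\tor$-module as quotients of complete intersection rings. This is a form, adapted to our purpose, of Negu\c t's description of irreducible modules by iterated residues \cite{N}. It treats all coincidences among the parameters at once. The resulting conditions on the highest weight are cyclic versions of those for minimal affinizations of type $A$ \cite{CP,MY}. For sufficiency only case (IV) needs a new argument. There we use a $q$-oscillator module and, for integral $s$, a theorem of Adamovi\'c and Per\v se \cite{AP}.

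We do not classify the actions when $x$ or $y$ is a root of unity. The necessity of (I)--(IV) is proved whenever $d^N\neq q^{\pm N}$, and we make no claim for the remaining $2N$ values of $d$.

Section \ref{s:pre} collects definitions and known results. Section \ref{s:res} contains the residue description, and Section \ref{s:nec} the necessary conditions. The classification is completed in Section \ref{s:act}. Section \ref{s:int} treats integrable modules.

\section{Preliminaries}\label{s:pre}

\subsection{Preliminaries on the quantum toroidal algebra}
The base field is $\C$. We fix a transcendental number $q$ and a value of $\log q$, and put $[n]=(q^n-q^{-n})/(q-q^{-1})$. Let $N\geq3$ and $d\in\C^\times$. Note that $xy=q^2$. For $i,j\in\Z/N\Z$ define $\varphi_{ij}(z,w)$ by
\begin{equation}\label{eq:phi}
\varphi_{ii}=q^{-2}\frac{z-q^2w}{z-q^{-2}w},\quad
\varphi_{i+1,i}=q\,\frac{z-y^{-1}w}{z-xw},\quad
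\varphi_{i-1,i}=q\,\frac{z-x^{-1}w}{z-yw},
\end{equation}
and $\varphi_{ij}=1$ otherwise. Then $\varphi_{ij}(z,w)\varphi_{ji}(w,z)=1$.

We denote by $\tor$ the algebra of \cite[Section 5.2]{TU} with $\mathbf d=d$ and $q^{c/2}=1$. It is generated by the coefficients of
\begin{gather*}
E_i(z)=\sum_{k\in\Z}E_{i,k}z^{-k},\qquad F_i(z)=\sum_{k\in\Z}F_{i,k}z^{-k},\\
K_i^\pm(z)=K_i^{\pm1}\exp\Bigl(\pm(q-q^{-1})\sum_{r>0}H_{i,\pm r}z^{\mp r}\Bigr).
\end{gather*}
The $K_i^\pm(z)$ commute with each other, and
\begin{gather}
\begin{aligned}
K_i^\pm(z)F_j(w)&=\varphi_{ij}(z,w)F_j(w)K_i^\pm(z),\\
K_i^\pm(z)E_j(w)&=\varphi_{ij}(z,w)^{-1}E_j(w)K_i^\pm(z),
\end{aligned}\label{eq:KF}\\
[E_i(z),F_j(w)]=\frac{\delta_{ij}}{q-q^{-1}}\,\delta(z/w)\bigl(K_i^+(z)-K_i^-(z)\bigr).\label{eq:EF}
\end{gather}
Here $\delta(z)=\sum_{k\in\Z}z^k$, and rational functions are expanded in $z^{\mp1}$. There are also quadratic and Serre relations among the $E_i(z)$ and among the $F_i(z)$, whose explicit form we do not need. The elements $E_{i,0},F_{i,0},K_i^{\pm1}$ generate the horizontal image of $\UNp$. The series with $i\neq0$ generate the vertical image $\UU_v$.

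By (\ref{eq:KF}),
\begin{equation}\label{eq:HF}
\begin{gathered}
{}[H_{i,r},F_{j,k}]=-\frac{q^{-r}[r]}{r}A_{ij}(r)F_{j,k+r},\\
A_{ij}(r)=(1+q^{2r})\delta_{ij}-x^r\delta_{i,j+1}-y^r\delta_{i,j-1},
\end{gathered}
\end{equation}
and the same holds for $E_{j,k}$ with the opposite sign. We have
\begin{equation}\label{eq:det}
\det A(r)=(1-x^{Nr})(1-y^{Nr}),\qquad \det\bigl(A_{ij}(r)\bigr)_{i,j\neq0}=\sum_{k=0}^{N-1}q^{2rk}\neq0.
\end{equation}

We use three kinds of automorphisms of $\tor$: the {\em spectral shifts} $z\mapsto uz$, the rotation $i\mapsto i+1$, and the change of sign of $E_i(z)$ and $K_i^\pm(z)$ for one $i$. The last one shows that only the numbers $t_i^2$ matter. We also use the {\em reflection} $i\mapsto-i$, which is an isomorphism onto the algebra with $x$ and $y$ exchanged.

\subsection{Preliminaries on highest weight modules}
Our modules are graded, $W=\bigoplus W[\beta]$, by $\beta\in\sum_i\Z_{\geq0}\alpha_i$. The operators $F_{i,k}$, $E_{i,k}$, $K_i^\pm(z)$ have degrees $\alpha_i$, $-\alpha_i$, $0$. We put $\delta=\sum_i\alpha_i$ and $\ch W=\sum\dim W[\beta]\,e^{-\beta}$.

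Let $V(\Lambda)$ be the irreducible highest weight $\UNp$-module with highest weight vector $v$, $K_iv=t_iv$. Define $\VL$ by (\ref{eq:V}), with $B_{-n}$ of degree $n\delta$. Throughout the paper the set
\[
S=\{i\in\Z/N\Z\mid t_i^2\neq1\}
\]
is assumed to be non-empty.

\begin{defin}
A {\em toroidal action} on $\VL$ is a structure of a graded $\tor$-module such that the horizontal $\UNp$ acts through the factor $V(\Lambda)$ in the standard way.
\end{defin}

No condition is imposed on the bosons. Compatibility with them will be a consequence.

Let $\psi_i^\pm(z)\in\C[[z^{\mp1}]]$ have constant terms $t_i^{\pm1}$. By the triangular decomposition of $\tor$, there is a unique irreducible graded module $W(\psi)$ generated by a vector $v$ of degree $0$ with $E_i(z)v=0$ and $K_i^\pm(z)v=\psi_i^\pm(z)v$ (cf.\ \cite[Section 2.3]{FJMM}). We call $\psi$ its highest weight. A vector of $W(\psi)[\beta]$ vanishes if and only if it is annihilated by all monomials of degree $-\beta$ in the $E_{i,k}$.

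\begin{lemma}\label{l:rank}
{\em (i)} Let $M$ be a graded space with operators satisfying {\em (\ref{eq:KF})} and {\em (\ref{eq:EF})}, and with a non-zero vector $v$ as above. Then $\ch W(\psi)\leq\ch M$.

{\em (ii)} Let the coefficients of $\psi$ be Laurent polynomials in $d$. An upper bound for $\ch W(\psi)$ which holds for infinitely many $d$ holds for all $d$.
\end{lemma}

\begin{proof}
The dimension of $W(\psi)[\beta]$ is the rank of the matrix of scalars by which products $ef$ act on $v$. Here $e$ and $f$ run over monomials of degrees $-\beta$ and $\beta$ in the $E_{i,k}$ and the $F_{i,k}$ respectively. These scalars are computed from (\ref{eq:KF}) and (\ref{eq:EF}) alone. In (i) the matrix therefore factors through $M[\beta]$. In (ii) its minors are Laurent polynomials in $d$.
\end{proof}

We need two results of Miki. The first is an automorphism of the toroidal algebra, with $q^{c/2}$ retained, which exchanges the horizontal and the vertical subalgebras \cite{M1}; see also \cite[Section 2.2]{FJMM}. Apply it to the linear combinations of the $H_{i,n}$ which commute with $\UU_v$. This gives elements $B_n\in\tor$, $n\neq0$, of degree $-n\delta$, which commute with the horizontal $\UNp$. By (\ref{eq:det}) they can be normalized so that, for $n>0$,
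\[
[B_n,B_{-n}]=(1-x^{Nn})(1-y^{Nn})(C^n-C^{-n}),
\]
where $C$ stands for $K_0\cdots K_{N-1}$. All other pairs of them commute.

\begin{propos}\label{p:lower}
If none of $x,y,C$ is a root of unity, then $\ch W(\psi)\geq\ch\VL$. In the case of equality, $W(\psi)\cong\VL$ as a module over the horizontal $\UNp$ and the bosons $B_n$.
\end{propos}

\begin{proof}
These operators generate from $v$ the tensor product of the Fock module $\C[B_{-1},B_{-2},\dots]$ with a highest weight $\UNp$-module of highest weight $\Lambda$.
\end{proof}

\begin{propos}[{\cite{M2}, \cite[Theorem 4.1]{FJM}}]\label{p:ev}
Suppose that $C$ is not a root of unity and $x^NC^2=1$. Then the action of $\UNp$ on the Verma module of $\UU_q'(\agl_N)$ with highest weight $\Lambda$ extends to a graded action of $\tor$. This action is given by elements of a completion of $\UU_q'(\agl_N)$, and so induces a toroidal action on $\VL$.
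\end{propos}

In \cite{FJM} this is stated for generic parameters and for the vertical subalgebra; one passes to the horizontal one by Miki's automorphism. The only denominators in the formulas which depend on $d$ or $\Lambda$ are $C^r-C^{-r}$. So the matrix elements on the Verma module are continuous in $(d,\Lambda)$, and the relations hold in the stated range.

For $I\subset\Z/N\Z$ put $\beta_I=\sum_{i\in I}\alpha_i$.

\begin{lemma}\label{l:psi}
Suppose $\VL$ has a toroidal action. Then it has a subquotient $W(\psi)$, where $\psi_i^\pm$ are the expansions of
\begin{equation}\label{eq:psi}
\psi_i(z)=t_i\,\frac{z-b_i}{z-a_i}\quad(i\in S),\qquad\psi_i(z)=t_i\quad(i\notin S),
\end{equation}
with $a_i\in\C^\times$ and $b_i=t_i^{-2}a_i\neq a_i$. The monomials in the $F_{i,0}$ applied to $v$ span $W(\psi)[\beta_I]$ if $\beta_I\neq\delta$. They span a subspace of codimension at most one in $W(\psi)[\delta]$.
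\end{lemma}

\begin{proof}
By the grading, $v$ is annihilated by the $E_i(z)$ and is an eigenvector of the $K_i^\pm(z)$. If $i\notin S$, then $\VL[\alpha_i]=0$, and (\ref{eq:EF}) gives $\psi_i^+=\psi_i^-$. If $i\in S$, then $\VL[\alpha_i]$ is the line through $F_{i,0}v$. Then (\ref{eq:HF}) gives $F_{i,k}v=a_i^kF_{i,0}v$ for some $a_i\neq0$, and (\ref{eq:EF}) gives $\psi_i^+-\psi_i^-=(t_i-t_i^{-1})\delta(a_i/z)$. This proves (\ref{eq:psi}). The last two assertions hold in $\VL$. Hence they hold in $\tor v$ and in its quotient $W(\psi)$.
\end{proof}

\section{The residue description of weight spaces}\label{s:res}

In this section and the next we assume only that $x^N\neq1$ and $y^N\neq1$. Let $\psi$ be of the form (\ref{eq:psi}), let $I\subset\Z/N\Z$, and put $R=\C[z_i^{\pm1}\mid i\in I]$.

\subsection{Residues and forests}
Let $P=(P_i)_{i\in I}$ be a system of elements of $R$ with finitely many common zeros in the torus. Denote by $\Res_P(h)$ the sum of the Grothendieck residues of $h\prod_idz_i/(z_iP_i)$ at these zeros. We use the following standard properties (see \cite[Chapter 5]{GH}).
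\begin{enumerate}
\item[(R1)] $\Res_P(gh)=0$ for all $g\in R$ if and only if $h$ lies in the ideal $(P)$.
\item[(R2)] If $P_i=P_i^0\Pi_i$, then $\Res_P(h\prod_i\Pi_i)=\Res_{P^0}(h)$.
\item[(R3)] If $I$ is ordered and each $P_i$ is, up to a constant, a monic polynomial in $z_i$ over the earlier variables, then $\Res_P$ is the iterated sum of residues in one variable, beginning with the last.
\end{enumerate}

Write $i\sim j$ if $i,j\in I$ and $i-j=\pm1$. Put
\[
\ell_{i+1,i}=d\,(z_{i+1}-xz_i),\qquad\ell_{i,i+1}=yz_{i+1}-z_i .
\]
Then $\varphi_{ij}(z_i,z_j)=\ell_{ji}/\ell_{ij}$ for $i\sim j$. Since $xy\neq1$,
\begin{equation}\label{eq:edge}
\text{$\ell_{ij}$ and $\ell_{ji}$ have no common zero in the torus.}
\end{equation}
Let $D_i=z_i-a_i$ for $i\in S$ and $D_i=1$ otherwise. From now on
\[
P_i=D_i\prod_{j\sim i}\ell_{ij},\qquad J=(P),\qquad Q=\prod_{i\in I}D_i\psi_i(z_i).
\]
Thus $Q$ is a non-zero multiple of $\prod_{i\in I\cap S}(z_i-b_i)$.

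Choose one linear factor in each $P_i$. Call $i$ a {\em root} if $z_i-a_i$ is chosen, and call $j$ the {\em parent} of $i$ if $\ell_{ij}$ is chosen. If the parent relation has a cycle, the chosen factors have no common zero in the torus, because $xy$, $x^N$, $y^N$ differ from $1$. Otherwise we call the choice a {\em forest}. The chosen factors of a forest meet transversally at a single point. So $J$ has finitely many zeros. By additivity of intersection multiplicities, the dimension of the local ring $(R/J)_p$ is the number of forests located at $p$. The same holds for any system of divisors $P_i^0$ of the $P_i$.

\subsection{The spaces $W(\psi)[\beta_I]$}
Let $\sigma=(i_1<\dots<i_n)$ be a total order on $I$. For $f\in R$ let $F_\sigma[f]\in W(\psi)$ be the constant term of $f\,F_{i_n}(z_{i_n})\cdots F_{i_1}(z_{i_1})v$. Put
\[
\ell_\sigma=\prod_{i\sim j,\ i<_\sigma j}\ell_{ij}.
\]

\begin{lemma}\label{l:unit}
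The $\ell_\sigma$ generate the unit ideal of $R$.
\end{lemma}

\begin{proof}
Let $p$ be a point of the torus. By (\ref{eq:edge}), each edge $i\sim j$ has an orientation $i\to j$ with $\ell_{ij}(p)\neq0$. An oriented cycle can be avoided unless $I=\Z/N\Z$ and all orientations are forced in the same direction. That would give $x^N=1$ or $y^N=1$. An acyclic orientation comes from an order $\sigma$, and then $\ell_\sigma(p)\neq0$.
\end{proof}

\begin{propos}\label{p:res}
The assignment $F_\sigma[f]\mapsto f\ell_\sigma$ defines an isomorphism
\[
W(\psi)[\beta_I]\cong R/(J:Q),\qquad (J:Q)=\{h\in R\mid Qh\in J\}.
\]
Under it $K_i^\pm(z)$ acts as multiplication by $\psi_i(z)\prod_{j\in I}\varphi_{ij}(z,z_j)$.
\end{propos}

\begin{proof}
Let $j\in I$, and let $\sigma'$ be the order induced on $I\setminus\{j\}$. By (\ref{eq:KF}) and (\ref{eq:EF}), $(q-q^{-1})E_{j,k}F_\sigma[f]=F_{\sigma'}[f']$, where
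\[
f'=\oint z_j^kf\,\psi_j(z_j)\prod_{i<_\sigma j}\varphi_{ji}(z_j,z_i)\,\frac{dz_j}{z_j}.
\]
Here $\oint$ is the sum of the residues at the poles other than $0$ and $\infty$. Since $\varphi_{ji}=\ell_{ij}/\ell_{ji}$ for $i\sim j$, this reads
\[
f'\ell_{\sigma'}=\oint z_j^k\,f\ell_\sigma\,\frac{\psi_j(z_j)}{\prod_{i\sim j}\ell_{ji}}\,\frac{dz_j}{z_j}.
\]
Now take another order $\tau$ and apply all the $E_{j,k_j}$, beginning with the $\tau$-largest $j$. Put $g=\prod_jz_j^{k_j}$ and $P_j^\tau=D_j\prod_{i\sim j,\,i<_\tau j}\ell_{ji}$. By (R3) and (R2), the result is $(q-q^{-1})^{-|I|}v$ times
\[
\Res_{P^\tau}(gQf\ell_\sigma)=\Res_P(g\ell_\tau\cdot Qf\ell_\sigma).
\]
The elements $g\ell_\tau$ span $R$ by Lemma \ref{l:unit}. So, by (R1), a sum $\sum_\sigma F_\sigma[f_\sigma]$ vanishes if and only if $Q\sum_\sigma f_\sigma\ell_\sigma\in J$. The map is therefore well defined and injective. It is surjective by Lemma \ref{l:unit}. The last assertion follows from (\ref{eq:KF}).
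\end{proof}

Note that the monomials in the $F_{i,0}$ correspond to the polynomials $\ell_\sigma$.

\begin{lemma}\label{l:boson}
Let $I=\Z/N\Z$, and suppose that the $\ell_\sigma$ span a subspace of codimension at most one in $R/(J:Q)$. Let $J_0\supset(J:Q)$ be an ideal such that the $\ell_\sigma$ do not span $R/J_0$. Then $J_0=(J:Q)$.
\end{lemma}

\begin{proof}
Put $\phi(h)=\Res_P(hQ\prod_iz_i)$. By (R1), $(J:Q)$ is the largest ideal contained in the kernel of $\phi$. We claim that $\phi(\ell_\sigma)=\Res_{P^\sigma}(Q\prod_iz_i)$ vanishes. Indeed, if $k$ is the $\sigma$-largest index, the first step in (R3) is the sum of residues of
\[
\frac{\psi_k(z_k)\,dz_k}{\ell_{k,k-1}\,\ell_{k,k+1}},
\]
and this form is regular at $0$ and at $\infty$.

There is a non-zero functional vanishing on $J_0$ and on all the $\ell_\sigma$. By the assumption on the codimension, $\phi$ is a multiple of it. Hence $\phi(J_0)=0$, and $J_0\subset(J:Q)$.
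\end{proof}

\section{The necessary conditions}\label{s:nec}

Suppose that $\VL$ has a toroidal action, and let $\psi$ be as in Lemma \ref{l:psi}. Let $\widetilde S\subset\Z$ be the preimage of $S$. A {\em gap} is an interval $[i,j]$ between consecutive elements of $\widetilde S$. We call it
\[
\text{an {\em $x$-gap} if } x^{j-i}a_i=b_j,\qquad\text{a {\em $y$-gap} if } y^{j-i}a_j=b_i .
\]
A gap may be of both kinds, or of neither.

\subsection{The degrees $\beta_I$}
In this subsection we suppose that some gap is not an $x$-gap and some gap is not a $y$-gap. Consider the intervals with ends in $\widetilde S$ whose first gap is not an $x$-gap and whose last gap is not a $y$-gap. Let $[i,j]$ be a shortest one, and put $n=j-i$. Then $n\leq N$, and by minimality
\begin{equation}\label{eq:min}
\begin{aligned}
&\text{all gaps in $[i,j]$ except the first are $x$-gaps,}\\
&\text{all gaps in $[i,j]$ except the last are $y$-gaps.}
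\end{aligned}
\end{equation}
Let $I$ be the image of $[i,j]$ in $\Z/N\Z$. When $n=N-1$, the set $I$ has one edge not coming from $[i,j]$, namely $j\sim i$. We call it the {\em extra edge}.

Define divisors $P_l^0$ of the $P_l$ by $P_l^0=\ell_{l,l-1}\ell_{l,l+1}$ for $i<l<j$, and
\begin{align*}
&P_i^0=(z_i-a_i)\ell_{i,i+1},\quad P_j^0=(z_j-a_j)\ell_{j,j-1}&&\text{if $n<N$},\\
&P_i^0=P_j^0=z_i-a_i&&\text{if $n=N$}.
\end{align*}
Put $J_0=(P^0)$ and $\Pi=\prod_{l\in I}P_l/P_l^0$. The factors of $\Pi$ are the $z_l-a_l$ with $l\in\widetilde S$, $i<l<j$, and the two forms of the extra edge if there is one. By (R1) and (R2), $J_0=(J:\Pi)$.

\begin{lemma}\label{l:span}
The $\ell_\sigma$ do not span $R/J_0$.
\end{lemma}

\begin{proof}
A forest of $P^0$ consists of a chain growing to the right from $i$ and a chain growing to the left from $j$. If $n<N$, one of the chains may be empty. Hence $\dim R/J_0=n+2$ for $n<N$, and $\dim R/J_0=N$ for $n=N$.

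Orient each edge towards its $\sigma$-larger end. Then $\ell_\sigma$ depends only on this orientation. If some $l$ with $i<l<j$ is a source, then $P_l^0$ divides $\ell_\sigma$. So we may assume that all edges of $[i,j]$ point towards a single $k\in[i,j]$.

For $n\leq N-2$ this leaves $n+1$ elements. For $n=N$ we must have $k\neq i,j$, which leaves $N-1$ elements. Let $n=N-1$. If $k=i$ or $k=j$, the orientation of the extra edge is forced. Otherwise $\ell_\sigma$ is divisible by $\ell_{i,i+1}\ell_{j,j-1}$. Modulo $J_0$ the factor of the extra edge can then be replaced by its value at $z_i=a_i$, $z_j=a_j$. So the span again has dimension at most $n+1$.
\end{proof}

\begin{lemma}\label{l:quot}
We have $(J:Q)\subset J_0$.
\end{lemma}

\begin{proof}
Since $J_0=(J:\Pi)$, it suffices to show that $Q$ divides $\Pi$ in each local ring $A=(R/J)_p$. If $P_l^0(p)\neq0$ for some $l$, then $\Pi=0$ in $A$. So let $p$ be a zero of $J_0$.

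Let $s\in I\cap S$ satisfy $p_s=b_s$. Then $z_s-a_s$ is a unit of $A$. Hence the product of those forms $\ell_{sl}$, $l\sim s$, which vanish at $p$ is zero in $A$. To each such form we will assign a factor of $\Pi$ which is a non-zero multiple of it in $A/(z_s-b_s)$. The product of the factors assigned to $s$ is then divisible by $z_s-b_s$. The lemma follows if no factor is assigned twice.

A form of the extra edge is itself a factor of $\Pi$, and we assign it to itself.

Next let $\ell_{s,s-1}(p)=0$, where $[s',s]$ is a gap in $[i,j]$. By (\ref{eq:edge}), $\ell_{s-1,s}$ is a unit. If $s-1>s'$, the relation $P_{s-1}=0$ gives $\ell_{s-1,s-2}=0$ in $A$. Continuing in this way, we obtain
\[
z_{s-1}=x^{s-1-s'}z_{s'}\ \text{ in $A$},\qquad\ell_{s',s'+1}(p)\neq0 .
\]
If $s'=i$, then $P_i^0(p)=0$ gives $p_i=a_i$, so that $b_s=x^{s-i}a_i$. This is impossible, since the first gap is not an $x$-gap. So $i<s'<j$, and $[s',s]$ is an $x$-gap by (\ref{eq:min}). In $A/(z_s-b_s)$ we then have
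\[
\ell_{s,s-1}=d\,x^{s-s'}(a_{s'}-z_{s'}).
\]
We assign to $\ell_{s,s-1}$ the factor $z_{s'}-a_{s'}$.

Symmetrically, let $\ell_{s,s+1}(p)=0$, where $[s,s'']$ is a gap in $[i,j]$. Then $s''<j$ and $\ell_{s'',s''-1}(p)\neq0$. We assign to $\ell_{s,s+1}$ the factor $z_{s''}-a_{s''}$.

If a factor $z_l-a_l$ were assigned twice, both $\ell_{l,l+1}(p)$ and $\ell_{l,l-1}(p)$ would be non-zero. This contradicts $P_l^0(p)=0$.
\end{proof}

\begin{propos}\label{p:gaps}
Suppose that some gap is not an $x$-gap and some gap is not a $y$-gap. Then either $|S|=1$, or $S=\{k,k+1\}$ and $[k,k+1]$ is both an $x$-gap and a $y$-gap.
\end{propos}

\begin{proof}
By Proposition \ref{p:res} and Lemmas \ref{l:span} and \ref{l:quot}, the $\ell_\sigma$ do not span $W(\psi)[\beta_I]$. So $I=\Z/N\Z$ by Lemma \ref{l:psi}, and $J_0=(J:Q)$ by Lemma \ref{l:boson}. At a point where $Q\neq0$, the ideals $J$ and $J_0$ thus have the same localization. Counting forests, we see that every forest of $P$ located at such a point is a forest of $P^0$.

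Apply this to the forest in which all elements of $S$ are roots and every other $l$ has the parent $l-1$. It follows that $\widetilde S$ has no element strictly between $i$ and $j$. If $n=N$, then $|S|=1$.

If $n=N-1$, then $S=\{j,j+1\}$, where $j+1\equiv i$. Take the forest with the single root $j$ in which every other $l$ has the parent $l-1$. It uses the extra edge, so $Q$ vanishes at its point. There $z_j=a_j\neq b_j$, and hence $z_{j+1}=xa_j$ equals $b_{j+1}$. Symmetrically, $ya_{j+1}=b_j$.
\end{proof}

\subsection{The degree $\delta+\alpha_0$}

\begin{propos}\label{p:one}
If $S=\{0\}$, then $t_0^{-2}\in\{x^N,y^N,q^{-2},q^2\}$.
\end{propos}

\begin{proof}
Let $\UU^-$ be the negative part of $\UNp$. The module $V(\Lambda)$ is a quotient of $\UU^-/\sum_{i\neq0}\UU^-F_{i,0}$. The graded dimensions of this space can only increase on setting $q=1$, where it becomes the enveloping algebra of $\xi^{-1}\sll_N[\xi^{-1}]$. In degree $\delta+\alpha_0$ the latter is spanned by
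\[
e_{1N}\xi^{-2},\qquad(e_{1N}\xi^{-1})(h\xi^{-1}),\qquad(e_{1k}\xi^{-1})(e_{kN}\xi^{-1})\quad(1<k<N),
\]
with $h$ in the Cartan subalgebra. This gives dimension $2N-2$. Adding the vector $B_{-1}F_{0,0}v$, we get
\begin{equation}\label{eq:up}
\dim W(\psi)[\delta+\alpha_0]\leq\dim\VL[\delta+\alpha_0]\leq2N-1 .
\end{equation}

After a spectral shift, $a_0=1$ and $b_0=t_0^{-2}$. Take $I=\Z/N\Z$. There are $N$ forests, labeled by $0\leq k<N$, with $z_l=x^l$ for $0\leq l\leq k$ and $z_l=y^{N-l}$ for $k<l<N$. The polynomial $Q$ vanishes at none of them, so $W(\psi)[\delta]\cong R/J$. In a suitable basis of this space $K_0^+(z)$ is triangular. Its diagonal entries are the values of $\psi_0(z)\prod_l\varphi_{0l}(z,z_l)$ at the $N$ forests. By (\ref{eq:phi}) they are
\[
t_0\,\frac{(z-b_0)(z-q^{-2}w_k)}{(z-q^{-2})(z-w_k)},\qquad
w_k=\begin{cases}y^N&k=0,\\q^2&0<k<N-1,\\x^N&k=N-1.\end{cases}
\]
Suppose $b_0\notin\{x^N,y^N,q^{-2},q^2\}$. Since $w_k\neq1$, each entry has two poles, counted with multiplicity.

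We have $W(\psi)[\delta-\alpha_0]=0$, so $E_0(z)$ annihilates $W(\psi)[\delta]$. On this space, for $r,r'\geq1$, the operator $(q-q^{-1})E_{0,r}F_{0,r'}$ is therefore the coefficient of $z^{-r-r'}$ in $K_0^+(z)$. The block matrix formed by these operators factors through $W(\psi)[\delta+\alpha_0]$. By triangularity, its rank is at least the sum of the ranks of the Hankel matrices of the diagonal entries. By Kronecker's theorem this sum is the total number of poles, which is $2N$. This contradicts (\ref{eq:up}).
\end{proof}

Propositions \ref{p:gaps} and \ref{p:one} together give the following result.

\begin{theorem}\label{t:nec}
Let $x^N\neq1$ and $y^N\neq1$. The highest weight {\em (\ref{eq:psi})} of a toroidal action on $\VL$ satisfies one of the following conditions:
\begin{enumerate}
\item all gaps are $x$-gaps;
\item all gaps are $y$-gaps;
\item $S=\{i\}$ and $t_i^2=q^2$;
\item $S=\{i\}$ and $t_i^2=q^{-2}$; or $S=\{i,i+1\}$ and $[i,i+1]$ is both an $x$-gap and a $y$-gap.
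\end{enumerate}
\end{theorem}

Multiplying the gap equations over a period, we see that (1) can be solved for the $a_i$ exactly when $x^NC^2=1$. Likewise (2) can be solved exactly when $y^NC^2=1$. The two equations in (4) can be solved exactly when $t_i^2t_{i+1}^2=q^{-2}$, and then they are equivalent. Thus (1)--(4) can be satisfied precisely in the respective cases (I)--(IV) of the Introduction. Each of them determines $\psi$ up to a spectral shift.

\section{The actions of the quantum toroidal algebra on irreducible highest weight modules}\label{s:act}

In this section $x$ and $y$ are not roots of unity. In each of the cases (I)--(IV), $C$ is then not a root of unity either, so Proposition \ref{p:lower} applies.

\subsection{The evaluation modules and the modules of level $1$}

\begin{propos}\label{p:123}
If $\psi$ satisfies {\em (1)}, {\em (2)} or {\em (3)}, then $\ch W(\psi)=\ch\VL$.
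\end{propos}

\begin{proof}
By Proposition \ref{p:lower} we need only $\ch W(\psi)\leq\ch\VL$.

In the Verma module of Proposition \ref{p:ev} we have $F_{i,1}v=a_iF_{i,0}v$ for all $i$, with $a_i$ continuous in $(d,\Lambda)$. For generic $\Lambda$, Theorem \ref{t:nec} leaves only the possibility that $xa_{i-1}=t_i^{-2}a_i$ for all $i$. By continuity these equations always hold, and they imply (1). So in case (1), $W(\psi)$ is a subquotient of a spectral shift of this action on $\VL$. Case (2) follows by reflection.

In case (3) we may take $\Lambda=\Lambda_0$ and $a_0=1$, so that $\psi$ does not depend on $d$. By \cite{STU,VV}, a toroidal action on $\widetilde V(\Lambda_0)$ exists for infinitely many $d$. Now apply Lemmas \ref{l:psi} and \ref{l:rank}(ii).
\end{proof}

\subsection{The spectrum of the series $K_i^\pm(z)$}
The following lemma is a variant of a familiar argument with $q$-characters of thin modules (cf.\ \cite{FM}). It will be used twice.

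A {\em box} of color $i$ is a pair $(i,w)\in\Z/N\Z\times\C^\times$. For a finite integral combination of boxes $\pi=\sum m_{j,w}(j,w)$ put
\[
|\pi|=\sum m_{j,w},\qquad\psi_i^\pi(z)=\psi_i(z)\prod\varphi_{ij}(z,w)^{m_{j,w}} .
\]
Let $W_\pi\subset W(\psi)$ be the joint generalized eigenspace of the $K_i^\pm(z)$ with eigenvalues $\psi_i^\pi(z)$. By (\ref{eq:HF}) and (\ref{eq:det}), these eigenvalues determine all the power sums $\sum_wm_{j,w}w^r$, $r\neq0$. Hence they determine $\pi$.

For a possibly infinite set of boxes $\mathsf b$, put
\[
\mathsf b(\pi)=\mathsf b+\sum m_{j,w}\bigl((j,q^{-2}w)-(j,w)\bigr).
\]
Let $\PP$ be a set of finite sums of boxes. An {\em arrow} is a pair $\pi\to\pi+(i,w)$ of elements of $\PP$ such that $w$ is a pole of $\psi_i^\pi$.

\begin{lemma}\label{l:box}
Suppose that $0\in\PP$ and that the following conditions hold.
\begin{enumerate}
\item[(a)] For each $h$, the number of $\pi\in\PP$ with $|\pi|=h$ is finite, and is at least the sum of $\dim W(\psi)[\beta]$ over all $\beta$ of height $h$.
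\item[(b)] For some $\mathsf b$, all coefficients of $\mathsf b(\pi)$, $\pi\in\PP$, are $0$ or $1$.
\item[(c)] Every non-zero element of $\PP$ is the end of an arrow.
\end{enumerate}
Then $W(\psi)=\bigoplus_{\pi\in\PP}W_\pi$, and each summand is a line. For each arrow $\pi\to\pi+(i,w)$, the matrix elements of $F_{i,0}$ and $E_{i,0}$ between the two lines are non-zero.
\end{lemma}

\begin{proof}
The restrictions of the $F_{i,k}$, $k\in\Z$, to $W(\psi)[\beta]$ span a finite-dimensional space. On it $\operatorname{ad}H_{j,r}$ acts as a multiple of the shift $k\mapsto k+r$. Decomposing this space under the shift, we get $F_{i,k}=\sum_wF_{i,k}^w$, where $w^{-k}F_{i,k}^w$ is polynomial in $k$, and $F_{i,k}^w$ maps $W_\pi$ to $W_{\pi+(i,w)}$. Similarly, $E_{i,k}$ maps $W_\pi$ to $\bigoplus_wW_{\pi-(i,w)}$.

Let $W_\pi\neq0$, and let $w$ be a pole of $\psi_i^\pi$. By (\ref{eq:EF}), the trace of $[E_{i,0},F_{i,k}]$ on $W_\pi$, as a function of $k$, contains $w^k$ times a non-zero polynomial. This term can come only from compositions passing through $W_{\pi+(i,w)}$ or $W_{\pi-(i,w)}$.

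Now argue by induction on the height. Let $\pi\to\pi+(i,w)$ be an arrow. By (b), $\pi-(i,w)\notin\PP$, since the coefficient of $(i,w)$ cannot take three different values. By induction $W_\pi\neq0$ and $W_{\pi-(i,w)}=0$. Hence $W_{\pi+(i,w)}\neq0$, and the composition through this space is non-zero. By (a) and (c), the spaces so obtained are lines, and they exhaust the next height. Finally, between two such lines $F_{i,k}$ acts as $w^kF_{i,0}$, which gives the last assertion.
\end{proof}

\subsection{The modules of level $-1$}
Let $\Lambda=-(1+s)\Lambda_0+s\Lambda_1$. If $q^{2s}\in q^{2\Z}$, we may assume that $s\in\Z_{\geq0}$, using the changes of sign and the map $i\mapsto1-i$. We call this the {\em integral case}. Up to a spectral shift, condition (4) means that
\begin{equation}\label{eq:psi4}
\psi_0=q^{-1-s}\,\frac{z-q^{2+2s}}{z-1},\qquad\psi_1=q^s\,\frac{z-x}{z-q^{2s}x},
\end{equation}
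and $\psi_i=1$ for the other $i$.

We bound $W(\psi)$ by folding a $q$-oscillator module \cite{Ha} of type $A_\infty$ with the help of the Drinfeld coproduct. For the idea of folding see \cite{He}. For generic parameters, thin modules of this sort belong to the setting of \cite{FJMM,FM}. Our concern is their horizontal structure, for all $d$.

Let $c=(c_j)_{j\in\Z}$ be a finitely supported sequence of integers. Put $n_j=n_j^0+c_{j-1}-c_j$, where $n_j^0$ equals $-1$, $s$, $0$ for $j\leq0$, $j=1$, $j\geq2$ respectively. Put also
\[
u_j=q^{2s}x^jq^{-2c_j}\quad(j\geq1),\qquad u_j=y^{-j}q^{-2c_j}\quad(j\leq0).
\]
Then $u_j=xq^{2n_j}u_{j-1}$ for all $j$. On the space with basis $|c\rangle$ define
\begin{gather*}
\kappa_j(z)|c\rangle=q^{n_j-n_{j+1}}\frac{(z-xu_{j-1})(z-yu_{j+1})}{(z-u_j)(z-q^2u_j)}\,|c\rangle,\\
f_j(z)|c\rangle=[n_j]\,\delta(u_j/z)\,|c+1_j\rangle,\qquad
e_j(z)|c\rangle=[n_{j+1}]\,\delta(q^2u_j/z)\,|c-1_j\rangle .
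\end{gather*}

These operators satisfy (\ref{eq:KF}) and (\ref{eq:EF}) with indices in $\Z$ instead of $\Z/N\Z$. Indeed, passing from $c$ to $c+1_j$ multiplies $\kappa_k(z)$ by $\varphi_{kj}(z,u_j)$. The series $e_j$ and $f_k$ commute for $j\neq k$. The residues of $\kappa_j(z)\,dz/z$ at $u_j$ and $q^2u_j$ are
\[
(q-q^{-1})[n_j][n_{j+1}+1]\quad\text{and}\quad-(q-q^{-1})[n_j+1][n_{j+1}],
\]
which gives (\ref{eq:EF}) for equal indices.

Let $\CC$ be the set of $c$ with $n_j\geq0$ for $j\geq2$, with $n_j\leq-1$ for $j\leq0$, and, in the integral case, with $n_1\geq0$. The first two conditions say that $(c_1,c_2,\dots)$ and $(c_0,c_{-1},\dots)$ are partitions. Every operator which lowers $n_j$ carries the factor $[n_j]$. So, when $n_j$ is an integer, the condition $n_j\geq0$ defines an invariant subspace. Hence the space $M$ with basis $|c\rangle$, $c\in\CC$, is a subquotient. We give $|c\rangle$ the degree $\sum_jc_j\alpha_{j\bmod N}$.

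\begin{lemma}\label{l:fold}
For every $d$, the highest weight {\em (\ref{eq:psi4})} satisfies $\ch W(\psi)\leq\ch M$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:rank}(ii) we may take $d$ transcendental over $\mathbb Q(q,q^s)$. The zeros and poles of $\kappa_j$, and the supports of $e_j$ and $f_j$, lie in $d^{-j}\mathbb Q(q,q^s)^\times$. These sets are disjoint for different $j$. So the following operators on $M$ are well defined:
\begin{gather*}
K_i(z)=\prod_{j\equiv i}\kappa_j(z),\\
E_i(z)=\sum_{j\equiv i}e_j(z)\prod_{r>0}\kappa_{j-rN}(z),\qquad
F_i(z)=\sum_{j\equiv i}f_j(z)\prod_{r>0}\kappa_{j+rN}(z).
\end{gather*}
On each basis vector all the sums and products are finite.

The relations (\ref{eq:KF}) are immediate. We have $\varphi_{j-rN,k}(z,w)=\varphi_{k+rN,j}(w,z)^{-1}$. Hence the commutator of the terms containing $e_j(z)$ and $f_k(w)$ is
\[
[e_j(z),f_k(w)]\prod_{r>0}\varphi_{j-rN,k}(z,w)\,\kappa_{j-rN}(z)\,\kappa_{k+rN}(w),
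\]
all the rational factors being regular on the supports. It vanishes for $j\neq k$. For $j=k$ it is the contribution of the poles of $\kappa_j$ to the right-hand side of (\ref{eq:EF}). So (\ref{eq:EF}) holds. The vector $|0\rangle$ has the weight (\ref{eq:psi4}), and Lemma \ref{l:rank}(i) applies.
\end{proof}

\begin{lemma}\label{l:char}
We have $\ch M\leq\ch\VL$.
\end{lemma}

\begin{proof}
Consider first the integral case. The occupation numbers $n_j$ ($j\geq1$) and $-1-n_j$ ($j\leq0$) identify $\CC$ with the monomial basis of the charge $s$ part of the $\beta\gamma$ Fock module of $\agl_N$. This identification respects the grading. For $N\geq3$, that part is the tensor product of a Heisenberg Fock module with the irreducible $\asll_N$-module of highest weight $\Lambda$. This is proved in \cite{AP}; see also \cite[Section 1]{KW}. The contravariant form on the Verma module of $\UNp$ has entries in $\Z[q^{\pm1}]$ and specializes to the classical form at $q=1$. So $\ch V(\Lambda)$ is at least the classical character, and the assertion follows.

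Now let $q^{2s}\notin q^{2\Z}$. The assertion does not involve $d$, so we may choose $d$ with $x^N=q^2$. Then $y=x^{N-1}$, and both gaps of (\ref{eq:psi4}) are $x$-gaps. By Proposition \ref{p:123}, $\ch W(\psi)=\ch\VL$. It remains to check the conditions of Lemma \ref{l:box} for the set of all
\[
\pi(c)=\sum_j\sum_{k=1}^{c_j}(j,q^{2k}u_j),\qquad c\in\CC .
\]
We have $\psi_i^{\pi(c)}=\prod_{j\equiv i}\kappa_j$. Taking $\mathsf b$ to be the set of the $(j,u_j)$ for $c=0$, we have $\mathsf b(\pi(c))=\sum_j(j,u_j)$.

Call $\{j\geq1\}$ and $\{j\leq0\}$ the two sides. On the first side $u_j=q^{2s}x^{m_j}$ with $m_j=j-Nc_j$. On the second, $u_j=x^{m_j}$ with $m_j=(N-1)|j|-Nc_j$. The $u_j$ of color $i$ on the two sides lie in the disjoint sets $q^{2s}x^iq^{2\Z}$ and $x^iq^{2\Z}$. On each side $m_j$ strictly increases with $|j|$. Therefore (b) holds, and $\pi(c)$ determines $c$. Condition (a) now follows from Lemma \ref{l:fold}.

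Every non-zero element of $\CC$ has the form $c+1_j$ with $c\in\CC$. The zeros of $\psi_j^{\pi(c)}$ are among the $xu_k$, $k\equiv j-1$, and the $yu_k$, $k\equiv j+1$. If $k$ and $j$ are on different sides, these differ from $u_j$ by the disjointness just noted. If they are on the same side, then either $m_k\geq m_j$, or $c_k>c_j$ and $m_k<m_j-N$. In both cases $m_k+1$ and $m_k+N-1$ differ from $m_j$. So $u_j$ is a pole of $\psi_j^{\pi(c)}$, and (c) holds.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{t:main}
Let $N\geq3$, let $q$ be transcendental, and suppose that $qd^{\pm1}$ are not roots of unity. Let $\Lambda\not\simeq0$ be any weight. Up to isomorphism, the toroidal actions on $\VL$ are exactly the modules $W(\psi)$, where $\psi$ has the form {\em (\ref{eq:psi})} and satisfies one of the conditions {\em (1)--(4)} of Theorem \ref{t:nec}. In particular:
\begin{enumerate}
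\item[(i)] A toroidal action exists if and only if one of {\em (I)--(IV)} holds.
\item[(ii)] Every toroidal action is irreducible, already under the horizontal $\UNp$ together with the bosons $B_n$.
\item[(iii)] Up to isomorphism and spectral shift the action is unique, unless both {\em (I)} and {\em (II)} hold. In that case there are at most two.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\psi$ satisfy one of (1)--(4). Then $\ch W(\psi)=\ch\VL$ by Propositions \ref{p:lower} and \ref{p:123} and Lemmas \ref{l:fold} and \ref{l:char}. By Proposition \ref{p:lower}, $W(\psi)$ is a toroidal action on $\VL$ with the property (ii). Conversely, by Theorem \ref{t:nec} any toroidal action has such a $W(\psi)$ as a subquotient. Since the characters agree, it equals $W(\psi)$.

Parts (i) and (iii) follow from the remarks after Theorem \ref{t:nec}. For (iii), note that if (III) or (IV) holds together with (I) or (II), the corresponding conditions give the same $\psi$ up to a spectral shift.
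\end{proof}

\section{The actions on integrable modules}\label{s:int}

In this section $\Lambda$ is dominant integral of level $L\geq1$.

\subsection{The action of Takemura and Uglov}

\begin{corol}\label{c:TU}
{\em (i)} Let $L\geq2$ and $d^N\neq q^{\pm N}$. Then $\VL$ has a toroidal action if and only if $d^N=q^{\pm(N+2L)}$.

{\em (ii)} The $\tor$-module $\VL$ of \cite[Section 6.3]{TU} is irreducible. Up to a spectral shift it is isomorphic to the evaluation module. Up to a spectral shift and the reflection it is isomorphic to the Gelfand--Tsetlin module of \cite{Ts,BMRT}.
\end{corol}

\begin{proof}
Part (i) follows from Theorem \ref{t:nec} and Proposition \ref{p:ev}.

In \cite{TU} we have $x=q^{-2L/N}$ and $y=q^{2+2L/N}$. These are not roots of unity, (I) holds, and (II) does not. The horizontal and the vertical generators are homogeneous by construction. By (\ref{eq:HF}) and (\ref{eq:EF}), so are $E_{0,k}$, $F_{0,k}$ and $H_{0,r}$. Thus Theorem \ref{t:main} applies. The Gelfand--Tsetlin module is an evaluation module by \cite[Theorem 5.6]{BMRT}, which gives the last statement.
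\end{proof}

\subsection{The basis of patterns}
Let $x^Nq^{2L}=1$. Choose integers $\lambda_i$, $i\in\Z$, with $\lambda_i-\lambda_{i+1}=\Lambda(h_i)$. Then $\lambda_{i+N}=\lambda_i-L$. After a spectral shift, the toroidal action on $\VL$ has
\[
a_i=x^iq^{-2\lambda_{i+1}},\qquad b_i=x^iq^{-2\lambda_i}.
\]
A {\em pattern} is an array of integers $\mu=(\mu_r^i)$, $i\in\Z$, $r\geq1$, such that
\[
\mu_r^{i-1}\geq\mu_r^i\geq\mu_{r+1}^{i-1},\qquad\mu_r^{i+N}=\mu_r^i-L,\qquad\mu_r^i=\lambda_{i+r}\ \text{ for $r\gg0$}.
\]
These conditions imply $\mu_r^i\geq\lambda_{i+r}$. Entries are always changed together with their periodic copies. Put
\[
u_r^i=x^iq^{2(r-1-\mu_r^i)},\qquad
\pi(\mu)=\sum_{i=0}^{N-1}\sum_{r\geq1}\ \sum_{k=1}^{\mu_r^i-\lambda_{i+r}}(i,q^{2k}u_r^i).
\]
The basis in the next proposition is that of \cite{Ts,BMRT}. We derive it in our normalization, since we also need its matrix elements to be non-zero.

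\begin{propos}\label{p:GT}
The module $\VL$ is the direct sum of the lines $W_{\pi(\mu)}$. If two patterns differ by $1$ in a single entry $\mu_r^i$, then the matrix elements of $F_{i,0}$ and $E_{i,0}$ between their lines are non-zero.
\end{propos}

\begin{proof}
We apply Lemma \ref{l:box}. Let $\mathsf b$ be the set of the $(i,u_r^i)$ for the pattern $\mu_r^i=\lambda_{i+r}$. Then $\mathsf b(\pi(\mu))=\sum(i,u_r^i)$. Since $\mu_r^i-r$ strictly decreases with $r$, condition (b) holds, and the boxes of color $i$ in $\pi(\mu)$ determine $\mu^i$.

The transposes of the partitions $(\mu_r^{j-r+1}-\lambda_{j+1})_{r\geq1}$, $j\in\Z/N\Z$, form a cylindric plane partition with profile $(\Lambda(h_j))$ and size $|\pi(\mu)|$. This correspondence is a bijection. The generating function of these cylindric plane partitions is the principally graded character of $\VL$ \cite[Theorem 4.17]{Ti}. This gives (a).

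The divisor of $\psi_i^{\pi(\mu)}$ is that of the formal product
\[
\prod_{k\geq1}\frac{(z-xu_k^{i-1})(z-yu_k^{i+1})}{(z-u_k^i)(z-q^2u_k^i)} .
\]
Indeed, for $\mu_r^i=\lambda_{i+r}$ it telescopes to $(z-b_i)/(z-a_i)$. Raising $\mu_r^j$ by $1$ multiplies it by $\varphi_{ij}(z,u_r^j)$, up to a constant.

Suppose that raising $\mu_r^i$ by $1$ gives a pattern. Then $\mu_k^{i-1}-k$ is greater than $\mu_r^i-r$ for $k\leq r$, and smaller for $k>r$. Likewise $\mu_k^{i+1}-k-1$ is greater than $\mu_r^i-r$ for $k<r$, and smaller for $k\geq r$. So no factor of the numerator vanishes at $u_r^i$, and the move is an arrow.

Finally, let $\pi(\mu)\neq0$, and let $r$ be maximal such that $\mu_r^i>\lambda_{i+r}$ for some $i$. If $\mu_r^{i+1}=\mu_r^i$, then $i+1$ has the same property. Since $L>0$, we can therefore choose $i$ with $\mu_r^i>\mu_r^{i+1}$. Lowering $\mu_r^i$ by $1$ then gives a pattern. This proves (c).
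\end{proof}

\subsection{The decomposition under the vertical action}
Let $\mathcal Y$ be the set of non-increasing sequences of integers $\nu=(\nu_r)_{r\geq1}$ such that $\nu_{r+N}\leq\nu_r-L$ for all $r$, and $\nu_r=\lambda_r$ for $r\gg0$. To $\nu$ we attach the semi-infinite skew Young diagram
\[
\theta(\nu)=\{(r,m)\mid r\geq1,\ \nu_r-L<m\leq\nu_r\}.
\]
Its rows have length $L$. Its columns have height at most $N$, and exactly $N$ for $m\ll0$. Deleting all columns with $m\leq m_0$, where $m_0\ll0$, leaves a finite skew diagram. Let $s_{\theta(\nu)}$ be its skew Schur function in $N$ variables with product $1$. This function does not depend on $m_0$.

\begin{theorem}\label{t:vert}
Let $x^Nq^{2L}=1$. For every toroidal action on $\VL$, and in particular for that of \cite{TU}, there is a decomposition
\[
\VL=\bigoplus_{\nu\in\mathcal Y}V_\nu
\]
into irreducible $\UU_v$-modules. The module $V_\nu$ lies in homogeneous degree $\sum_r(\nu_r-\lambda_r)$, and its $\UU_q(\sll_N)$-character is $s_{\theta(\nu)}$.
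\end{theorem}

\begin{proof}
Let $V_\nu$ be the sum of the lines $W_{\pi(\mu)}$ with $\mu^0=\nu$. The generators of $\UU_v$ do not change the boxes of color $0$, so they preserve $V_\nu$. The homogeneous degree is the number of these boxes, which is $\sum_r(\nu_r-\lambda_r)$.

Given $\mu$ with $\mu^0=\nu$, write $i\in\{1,\dots,N\}$ in the cells $(r,m)$ with $\mu_r^i<m\leq\mu_r^{i-1}$. This is a bijection onto the semistandard tableaux of the diagram $\theta(\nu)$ rotated by $180^\circ$. Here the condition on $\mu$ for $r\gg0$ is automatic, since a column of height $N$ has only one filling. Such tableaux exist exactly when $\nu\in\mathcal Y$.

For the pattern $\mu_r^i=\lambda_{i+r}$, the entry $i$ occurs $\lambda_i-m_0$ times in the columns $m>m_0$. This agrees with the $\sll_N$-weight of $v$. Raising $\mu_r^i$ by $1$ replaces one entry $i$ by $i+1$, modulo $N$. So the bijection preserves $\sll_N$-weights. Skew Schur functions are invariant under the rotation, and the character formula follows.

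It remains to prove irreducibility. By the second determinant in (\ref{eq:det}), the $H_{i,r}$ with $i\neq0$ separate the lines in $V_\nu$. So every $\UU_v$-submodule of $V_\nu$ is a sum of such lines. By Proposition \ref{p:GT}, it suffices to connect any two patterns with $\mu^0=\nu$ by changing one entry by $1$ at a time, keeping $\mu^0$ fixed.

The entrywise minimum of two patterns is a pattern. So we may assume that $\mu\geq\bar\mu$ and $\mu\neq\bar\mu$. Take the largest $r$, and then the largest $i\in\{1,\dots,N-1\}$, such that $\mu_r^i>\bar\mu_r^i$. Then
\[
\mu_r^i>\bar\mu_r^i\geq\max(\bar\mu_r^{i+1},\bar\mu_{r+1}^{i-1})=\max(\mu_r^{i+1},\mu_{r+1}^{i-1}).
\]
So lowering $\mu_r^i$ by $1$ gives a pattern which is still $\geq\bar\mu$. Repeating this step, we reach $\bar\mu$.
\end{proof}

\end{document}
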